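\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\eps\varepsilon
\newcommand{\reals}{\mathbb{R}}
\newcommand{\MST}{|\mathrm{MST}|}

\title{A Short Proof that Uncoordinated Spanners and\\ Greedy Pair Decompositions Are Sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the pairs of an $n$-point set in $\reals^d$ are examined in any
order, and that a pair becomes an edge unless an existing edge has its two ends
close to it. Gao and Zhou proved that the result is a $(1+\eps)$-spanner with
$O(n)$ edges, whose maximum degree and lightness are logarithmic in the aspect
ratio. We give a short, self-contained proof. List the points in farthest-first
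order, and replace each end of an edge by the first point of the list in a small
ball around that end. Distinct edges yield distinct pairs, and by packing each
point is the later member of only a constant number of these pairs. This one
count bounds both the size and the weight.

The argument needs no tree, hierarchy of nets or auxiliary decomposition. It
also shows that the greedy well-separated pair decomposition has linear size,
and it applies to doubling metrics.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\ge2$ points in $\reals^d$. A graph on $P$, with edges
weighted by length, is a \emph{$\lambda$-spanner} if any two points $p,q$ are
joined by a path of length at most $\lambda|pq|$. We scale $P$ so that its
smallest distance is $1$. Its largest distance $\alpha$ is then the \emph{aspect
ratio}. We write $\MST$ for the weight of a minimum spanning tree of $P$, and
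$\lg$ for $\log_2$.

Gao and Zhou~\cite{GZ} asked why networks assembled by independent agents are
often good spanners, and proposed the following model. Fix $s>1$. The pairs of
points are examined in an arbitrary order. The edge $pq$ is built unless an
existing edge $uv$ has $|pu|,|qv|\le|uv|/(2s+2)$. Their main theorem says that
no order can make the resulting graph bad.

\paragraph{Our contribution.}
We give a simpler proof of that theorem, with explicit constants.

\begin{theorem}\label{thm:main}
Let $s>1$ and $C=16s+32$. For every order of examination, the resulting graph
$G$ has the following properties.
\begin{itemize}
\item Any two points $p,q$ are joined by a path of length at most
$\frac{s+1}{s-1}|pq|$ with at most $2|pq|^{1/(1+\lg s)}$ hops.
\item There are at most $2C^dn$ edges, so the average degree is $O(s^d)$.
\item The maximum degree is at most $2C^d(1+\lg\alpha)$.
\item The total weight is at most $C^{d+1}\MST\ln n\le d\,C^{d+1}\MST\ln(4\alpha)$.
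\end{itemize}
The same bounds hold in a metric space of doubling dimension $d$.
\end{theorem}

The choice $s=1+2/\eps$ gives stretch $1+\eps$. The hop bound is the one proved
in the body of~\cite{GZ}. The introduction of that paper prints the exponent as
$1/(1+2/\eps)$, which is false for small $\eps$ (Remark~\ref{rem:hops}).

The difficulty lies in the size and the weight. Counting edges one length scale
at a time gives $O(n)$ edges per scale, and there may be many scales. We avoid
scales in this count. Each edge is sent to a pair of representatives, the
earliest points of a farthest-first order near its two ends. This map is
injective (Lemma~\ref{lem:disjoint}), and each point is the later representative
of $O(s^d)$ edges (Lemma~\ref{lem:charge}). The proofs use only the triangle
inequality and the volume bound for separated points in a ball.

\paragraph{Related work.}
The proof in~\cite{GZ} starts from the deformable spanner~\cite{GGN} and its
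hierarchy of nets. It maps each edge to a cousin pair of the hierarchy, bounds
the multiplicity of the map by two rounds of packing, and then quotes the size
and weight of the deformable spanner.

The closest later result is due to Smid~\cite{Smid}. He introduced the
\emph{weak gap property}, a relaxation of the gap property of Chandra et
al.~\cite{CDNS} that is satisfied by $G$. He proved that in a doubling metric it
implies $O(n)$ edges and weight $O(\MST\log n)$. The improvement from
$\log\alpha$ to $\log n$ is therefore his. We do not use his theorem, and our
argument reproves it (Remark~\ref{rem:gap}).

The size bound can also be deduced from the existence of a linear-size
well-separated pair decomposition (WSPD)~\cite{CK95,HM}, because a
$(2s+2)$-well-separated pair $(A,B)$ contains at most one edge built from $A$ to
$B$. A comparison of this kind appears in~\cite{HRRa}. The deduction is short,
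but it leaves the work to the split tree or net-tree and to the analysis of a
recursion on that tree. Here the existence of a linear-size WSPD is a
consequence of the proof.

Our ingredients are known. The farthest-first order goes back
to~\cite{RSL,Gon}. That a point has few predecessors within a constant multiple
of its insertion radius is used by Har-Peled and Mendel~\cite{HM}, in sparse
filtrations~\cite{CJS}, and in the linear-size search graph of Har-Peled,
Raichel and Robson~\cite{HRRb}. Bounding a sum of separation radii by a tour is a
standard device, in the spirit of~\cite{RSL}. The stretch and hop bounds follow
the usual induction for WSPD spanners~\cite{CK93}, as they do in~\cite{GZ}. What
we add is the injection of the edges of $G$ into these pairs of a point and a
nearby predecessor, which we have not seen elsewhere.

\paragraph{Organization.}
Section~\ref{sec:rule} defines the construction and bounds its stretch.
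Section~\ref{sec:size} contains the counting argument. Section~\ref{sec:rest}
bounds degree, weight and hops. Section~\ref{sec:ext} treats doubling metrics
and the distributed implementation.

\section{The uncoordinated spanner and the greedy WSPD}\label{sec:rule}

Let $B_r(p)$ be the set of points of $P$ at distance at most $r$ from $p$. We
record an edge as an ordered pair, with its builder first. Paths may use it in
either direction.

\paragraph{The construction.}
An edge $(u,v)$ \emph{covers} a pair $(p,q)$ if
\[
|pu|\le\frac{|uv|}{2s+2}\qquad\text{and}\qquad|qv|\le\frac{|uv|}{2s+2}.
\]
All ordered pairs of distinct points are examined, one at a time. A pair is
built as an edge unless an existing edge covers it. One may also read the rule
without orientations, so that $(p,q)$ is refused as well when $(q,p)$ is
covered. Under either reading the next lemma is immediate, and it is all we use
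about $G$.

\begin{lemma}\label{lem:rule}
\begin{enumerate}
\item For all $p\ne q$, some edge of $G$ covers $(p,q)$ or $(q,p)$.
\item No edge of $G$ covers an edge built after it.
\end{enumerate}
\end{lemma}

\begin{definition}
Two sets are \emph{$s$-well-separated} if their distance is at least $s$ times
the larger of their diameters. An \emph{$s$-WSPD} of $P$ is a family of such
pairs of subsets in which any two distinct points lie on opposite sides of at
least one pair.
\end{definition}

\paragraph{The greedy WSPD.}
To each edge $(p,q)$ attach the pair $(B_r(p),B_r(q))$, where $r=|pq|/(2s+2)$.
These sets have diameter at most $2r$ and distance at least $|pq|-2r=2sr$. By
Lemma~\ref{lem:rule}(1) the pairs form an $s$-WSPD. The greedy algorithm
of~\cite{GZ} repeatedly picks any uncovered pair of points and adds its two
balls. This is the same process, so every greedy WSPD arises from some $G$ and
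has one pair per edge.

\begin{theorem}\label{thm:stretch}
$G$ is a $\beta$-spanner for $\beta=(s+1)/(s-1)$.
\end{theorem}

\begin{proof}
We define a route from $p$ to $q$, and bound its length, by induction on $|pq|$.
It is empty if $p=q$. Otherwise Lemma~\ref{lem:rule}(1) gives an edge with ends
$u,v$ such that $|pu|,|qv|\le r=|uv|/(2s+2)$. Then $|pq|\ge|uv|-2r=2sr$, so
\begin{equation}\label{eq:shrink}
|pu|,\,|qv|\le\frac{|pq|}{2s},\qquad |uv|\le\Bigl(1+\frac1s\Bigr)|pq|.
\end{equation}
Follow the route from $p$ to $u$, the edge $uv$, and the route from $v$ to $q$.
The total length is at most $(\beta/s+1+1/s)|pq|=\beta|pq|$.
\end{proof}

\section{The number of edges is linear}\label{sec:size}

\subsection{Packing and the farthest-first order}

A set is \emph{$r$-separated} if its distinct points are at distance at least
$r$.

\begin{lemma}[Packing]\label{lem:packing}
For $R\ge r>0$, an $r$-separated subset of $B_R(x)$ has at most $(4R/r)^d$
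points.
\end{lemma}

\begin{proof}
The open Euclidean balls of radius $r/2$ around the points are disjoint and lie
in a ball of radius $R+r/2\le2R$. Compare volumes.
\end{proof}

Choose $x_1\in P$ arbitrarily. For $j=2,\dots,n$, let $x_j$ be a point of $P$
farthest from $\{x_1,\dots,x_{j-1}\}$, and let $r_j$ be its distance from that
set. Adding points to a set cannot increase distances to it, so
$r_2\ge r_3\ge\dots\ge r_n>0$. Hence, for each $j\ge2$:
\begin{itemize}
\item[(F1)] every point of $P$ is within distance $r_j$ of one of
$x_1,\dots,x_{j-1}$;
\item[(F2)] the set $\{x_1,\dots,x_j\}$ is $r_j$-separated.
\end{itemize}
This order serves only the analysis. It is unrelated to the order in which the
edges are built.

\subsection{Each point pays for few edges}

Put $K=4s+6$. For an edge $e=(p,q)$, let $\rho_e=|pq|/K$. Its
\emph{representatives} are
\[
a_e=\text{the first point of }B_{\rho_e}(p),\qquad
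b_e=\text{the first point of }B_{\rho_e}(q),
\]
where ``first'' refers to the list $x_1,\dots,x_n$. The two balls are nonempty
and disjoint, so $a_e\ne b_e$. We \emph{charge} $e$ to whichever of $a_e,b_e$
comes later in the list. Nothing is charged to $x_1$.

\begin{lemma}\label{lem:disjoint}
The map $e\mapsto(a_e,b_e)$ is injective.
\end{lemma}

\begin{proof}
Suppose that $e=(p,q)$ is built before $f=(u,v)$ and that they have the same
image. With $\sigma=\rho_e+\rho_f$ we have $|pu|,|qv|\le\sigma$, and so
\[
K\sigma=|pq|+|uv|\le2|pq|+2\sigma .
\]
Thus $\sigma\le2|pq|/(K-2)=|pq|/(2s+2)$. So $e$ covers $f$, contrary to
Lemma~\ref{lem:rule}(2).
\end{proof}

\begin{lemma}\label{lem:charge}
Every edge $e$ charged to $x_j$ has $\rho_e<r_j$. There are at most $2C^d$ such
edges.
\end{lemma}

\begin{proof}
The point $x_j$ is the first point within distance $\rho_e$ of one end of $e$.
That end is therefore farther than $\rho_e$ from all of $x_1,\dots,x_{j-1}$, and
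(F1) gives $\rho_e<r_j$.

The other representative of $e$ precedes $x_j$, and its distance from $x_j$ is
at most $(K+2)\rho_e<(K+2)r_j$. By (F2) and packing, there are at most
$(4K+8)^d=C^d$ candidates for it. By Lemma~\ref{lem:disjoint}, each candidate
accounts for at most two edges, one with $a_e=x_j$ and one with $b_e=x_j$.
\end{proof}

\begin{theorem}\label{thm:size}
$G$ has at most $2C^d(n-1)$ edges, and every greedy $s$-WSPD has at most that
many pairs.
\end{theorem}

\begin{proof}
Sum Lemma~\ref{lem:charge} over $j=2,\dots,n$.
\end{proof}

\section{Degree, weight and hop count}\label{sec:rest}

Say that an edge has \emph{class} $i$ if its length lies in $[2^i,2^{i+1})$.
There are at most $1+\lg\alpha$ classes.

\begin{theorem}\label{thm:degree}
Every point has degree at most $2C^d(1+\lg\alpha)$ in $G$.
\end{theorem}

\begin{proof}
Fix a point $x$ and a class $i$. By Lemma~\ref{lem:rule}(2), the far ends of the
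edges $(x,q)$ of class $i$ are $2^i/(2s+2)$-separated. They lie in
$B_{2^{i+1}}(x)$, so there are at most $(16s+16)^d\le C^d$ of them. The same
holds for the edges $(q,x)$.
\end{proof}

\begin{theorem}\label{thm:weight}
The weight of $G$ is at most $C^{d+1}\MST\ln n$, and $\ln n\le d\ln(4\alpha)$.
\end{theorem}

\begin{proof}
Walking around a minimum spanning tree and taking shortcuts gives a closed tour
of $x_1,\dots,x_j$ of length at most $2\MST$. By (F2), each of its $j$ steps has
length at least $r_j$. Hence $r_j\le2\MST/j$. An edge $e$ charged to $x_j$ has
length $K\rho_e<Kr_j$, so by Lemma~\ref{lem:charge} the weight of $G$ is at most
\[
\sum_{j=2}^n2C^dKr_j\;\le\;4KC^d\,\MST\sum_{j=2}^n\frac1j\;\le\;C^{d+1}\MST\ln n .
\]
Finally, $P$ is $1$-separated and equals $B_\alpha(x_1)$, so $n\le(4\alpha)^d$.
\end{proof}

\begin{theorem}\label{thm:hops}
Let $\theta=1/(1+\lg s)$. For $p\ne q$, the route in the proof of
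Theorem~\ref{thm:stretch} has at most $2|pq|^\theta-1$ hops.
\end{theorem}

\begin{proof}
Note that $(2s)^\theta=2$. By \eqref{eq:shrink} and induction, each of the two
subroutes has at most $2(|pq|/2s)^\theta-1=|pq|^\theta-1$ hops. This bound also
holds for an empty subroute, since $|pq|\ge1$. The edge $uv$ adds one hop.
\end{proof}

Removing any cycles from the route increases neither its length nor its number
of hops. This completes the proof of Theorem~\ref{thm:main} in $\reals^d$.

\begin{remark}\label{rem:hops}
The exponent $\theta$ cannot be replaced by $1/s=1/(1+2/\eps)$. On the line, let
$X_1=\{0,1\}$ and $X_{k+1}=X_k\cup(X_k+(2s+3)D_k)$, where $D_k=(2s+4)^{k-1}$ is
the diameter of $X_k$. Examine the consecutive pairs of $X_k$ first. All are
built, since no gap between consecutive points covers another. In each copy of
$X_{j+1}$ the middle edge has length $(2s+2)D_j$, so it covers all pairs between
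the two halves. Nothing else is built, and $G$ is a path. Its ends are at
distance $(2s+4)^{k-1}$ and are $2^k-1$ hops apart. The exponent must therefore
be at least $1/\lg(2s+4)$, which exceeds $1/s$ for $s\ge4$.
\end{remark}

\section{Doubling metrics, storage and routing}\label{sec:ext}

A metric space has \emph{doubling dimension} at most $d$ if every ball can be
covered by $2^d$ balls of half its radius.

\begin{theorem}
All the bounds above hold when $P$ lies in a metric space of doubling dimension
$d$.
\end{theorem}

\begin{proof}
Only the proof of Lemma~\ref{lem:packing} used Euclidean geometry. Let $k$ be the
least integer with $2^k>2R/r$, so that $2^k\le4R/r$. A ball of radius $R$ is
covered by $2^{kd}\le(4R/r)^d$ balls of radius $R/2^k<r/2$. Each contains at
most one point of an $r$-separated set.
\end{proof}

\begin{remark}\label{rem:gap}
The size and weight bounds used only this: any two edges can be named $(p,q)$ and
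$(u,v)$ so that $\max(|pu|,|qv|)>|pq|/t$, where $t=2s+2$. The proofs work for
any $t>0$, with $K=2t+2$ and $C=4K+8$. Taking $(p,q)$ to be the shorter edge,
they apply to every graph with the weak gap property, and give Smid's
bounds~\cite{Smid}.
\end{remark}

\paragraph{Storage and messages.}
In the distributed model of~\cite{GZ}, agents can evaluate distances and have an
oracle that lists the points of a ball. A new edge $(p,q)$ is announced to, and
stored by, every point within distance $|pq|/(2s+2)$ of $p$ or $q$. A point thus
stores every edge that covers a pair containing it, and can apply the rule by
itself.

\begin{theorem}\label{thm:load}
Each point stores $O(s^d(1+\lg\alpha))$ edges. Hence the construction sends
$O(ns^d(1+\lg\alpha))$ announcements.
\end{theorem}

\begin{proof}
Fix a point $x$ and a class $i$, and put $\rho=2^i/K$. Consider the edges $e$ of
class $i$ stored at $x$. They have $\rho\le\rho_e<2\rho$. If $x_j$ is the last of
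all their representatives, then one of these edges is charged to $x_j$, so
$r_j>\rho$. By (F2), the representatives form a $\rho$-separated set.

One end of $e$ is within $K\rho_e/(2s+2)<5\rho$ of $x$. So one representative
lies in $B_{7\rho}(x)$, and the other lies in $B_{(2K+11)\rho}(x)$. By packing
and Lemma~\ref{lem:disjoint}, there are at most $2\cdot28^d(8K+44)^d=O(s^d)$
such edges. Sum over the classes.
\end{proof}

\paragraph{Local routing.}
The edge $uv$ used in the proof of Theorem~\ref{thm:stretch} is stored at $p$.
To reach $q$, the point $p$ writes ``cross $uv$, then go to $q$'' on a stack in
the packet, and sends the packet to $u$ by the same method. The packet follows
the route analyzed above, with the same stretch and hop bounds.

\paragraph{Nearest neighbors.}
By \eqref{eq:shrink}, each point stores an edge with an end that is a
$(1+\frac1{2s})$-approximate nearest neighbor of it. A side remark in~\cite{GZ}
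asserts this for the exact nearest neighbor, but that can fail. Take
$P=\{0,L,L+1\}$ with $L\ge2s+1$, and let $0$ and $L+1$ examine each other first.
Then $0$ stores no edge with end $L$.

\section{Conclusion}

The size and weight of the uncoordinated spanner come from one fact: in a
farthest-first order, the $j$th point pays for $O(s^d)$ edges, each of length
$O(s\,\MST/j)$. The WSPD obtained along the way may cover a pair of points more
than once, as in~\cite{GZ}. It would be interesting to have an equally short
proof for decompositions that cover each pair exactly once.

\end{document}
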